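\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Pos}{\mathcal{P}}

\begin{document}

\title[Modulo-$2$ characteristic polynomials]{The modulo-$2$ characteristic polynomials of automorphisms of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

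\begin{abstract}
For an automorphism $f$ of a complex Enriques surface $Y$, let $p_f$ be the characteristic polynomial of its action on $\Num(Y)$. We prove that $(p_f \bmod 2)$ takes exactly thirteen values, and we read off from the root invariant of $Y$ which factors occur on a given surface. We also prove that the orders of the isometries induced on the anti-invariant lattice of the K3 cover are exactly the divisors of $18$, $20$, $24$, $30$ and $42$, and that the image of the bi-canonical representation has order $1$, $2$ or $4$. This settles the questions left open by Brandhorst, Rams and Shimada. The proofs use no machine computation.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the action of automorphisms of Enriques surfaces on cohomology modulo $2$. Let $Y$ be a complex Enriques surface, $X$ its K3 cover and $\Num(Y)$ its numerical N\'eron--Severi lattice. For $f\in\Aut(Y)$ we write $p_f$ for the characteristic polynomial of $f^*\in\OG(\Num(Y))$. We put $F_m:=(\Phi_m \bmod 2)$, where $\Phi_m$ is the $m$-th cyclotomic polynomial.

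Nikulin \cite{Ni84} attached to $Y$ its root invariant, an $ADE$ root system $R$ together with a map $\ZZ R/2\ZZ R\to\Num(Y)\otimes\FF_2$ (see Section~\ref{sec-prel}). On an irreducible component this map is injective, except possibly for components of type $A_7$ or $D_8$. We denote the exceptional components by $A_7'$ and $D_8'$, and keep the symbols $A_7$ and $D_8$ for the injective ones. Our main result is the sharp form of \cite[Theorem~1.1]{BRS}.

\begin{theorem}\label{main}
a) A polynomial in $\FF_2[x]$ equals $(p_f \bmod 2)$ for an automorphism $f$ of a complex Enriques surface if and only if it is one of the following thirteen:
\begin{gather*}
F_3^kF_1^{10-2k}\quad(0\le k\le4),\qquad F_5F_3^kF_1^{6-2k}\quad(0\le k\le2),\\
F_7F_3^kF_1^{4-2k}\quad(0\le k\le2),\qquad F_5^2F_1^2,\qquad F_9F_3F_1^2 .
\end{gather*}

b) Let $m\in\{3,5,7,9\}$. A complex Enriques surface has an automorphism $f$ with $F_m\mid(p_f \bmod 2)$ if and only if its root invariant has one of the following components.
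\[
\begin{array}{c|l}
m&\text{components}\\\hline
3&A_2,\dots,A_9,\ A_7',\ D_6,\ D_9,\ E_6,\ E_7\\
5&A_4,\dots,A_9,\ D_5,\ E_6\\
7&A_6,\ A_7,\ A_8,\ D_7\\
9&A_8
\end{array}
\]
\end{theorem}

Matsumoto, Ohashi and Rams \cite{MOR} showed that $(p_f\bmod 2)$ is a product of polynomials $F_m$ with $m\in\{1,3,5,7,9,15\}$. Brandhorst, Rams and Shimada \cite{BRS} excluded $F_{15}$, realized $F_7$ and $F_9$ with a computer, and proved that $F_9$ is always accompanied by $F_3F_1^2$. Thus the possible factors were known. Theorem~\ref{main} determines their possible products, and the surfaces on which each factor appears. For instance, $F_7F_3^2$ occurs and $F_5F_3^3$ does not, although both come from isometries of $\Num(Y)$.

For the second result, let $\varepsilon$ be the covering involution of $X$ and $N\subset H^2(X,\ZZ)$ its anti-invariant lattice. Given either lift $\tilde f\in\Aut(X)$ of $f$, we put $f_N:=\tilde f^*|_N$. This isometry has finite order. We call $f$ \emph{semi-symplectic} if it acts trivially on $H^0(Y,K_Y^{\otimes2})$.

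\begin{theorem}\label{thm-orders}
An integer is the order of $f_N$ for a lift of an automorphism $f$ of a complex Enriques surface if and only if it is one of
\[
1,\dots,10,\ 12,\ 14,\ 15,\ 18,\ 20,\ 21,\ 24,\ 30,\ 42,
\]
that is, a divisor of $18$, $20$, $24$, $30$ or $42$. The only one of these that is not attained by a semi-symplectic automorphism is $24$.
\end{theorem}

\begin{remark}
In \cite[Theorem~1.2]{BRS} the order is confined to $28$ values, of which $14$ are realized. Two more, $18$ and $30$, result from $9$ and $15$ by changing the lift. Of the other twelve, Theorem~\ref{thm-orders} realizes $21$, $24$, $42$ and excludes $16$, $28$, $36$, $40$, $48$, $56$, $60$, $84$, $120$.
\end{remark}

The \emph{transcendental index} $I(Y)$ is the order of the image of $\Aut(Y)$ in $\mathrm{GL}(H^0(Y,K_Y^{\otimes2}))$. Its possible values are asked for in \cite[Question~1.4]{BRS}. The action of automorphisms of finite order on this line was classified by Ohashi \cite{Oh}.

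\begin{theorem}\label{thm-index}
The transcendental indices of complex Enriques surfaces are exactly $1$, $2$ and $4$.
\end{theorem}

Here is the plan of the proofs. In Section~\ref{sec-hodge} we show that the symplectic Hodge isometries of $N$ form the Weyl group $W(R)$, and we control the remaining ones by Borcherds' automorphic form. The closest earlier results of this kind concern the modulo-$2$ image of the group generated by $\Aut(Y)$ and the reflections in smooth rational curves \cite{BS2,BG}. Our main task is to find the subgroup $H(R)\subset W(R)$ that comes from automorphisms alone. We show that it maps onto the corresponding group of each component of $R$ (Section~\ref{sec-H}). For irreducible $R$ we tile the ample cone by ample cones of surfaces with finite automorphism group. Such tiles are used in the machine computations of \cite{BS1,BRS}. Modulo $2$, walking through the tiling is a sliding puzzle on a polygon or on the Petersen graph, which can be analysed by hand (Section~\ref{sec-irr}). The theorems are deduced in Sections~\ref{sec-ruling}--\ref{sec-order}.

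\medskip
\noindent{\bf Notation:}
The ground field is $\CC$. Root lattices are positive definite, $U$ is the hyperbolic plane, and $I_{p,q}=\langle1\rangle^p\oplus\langle-1\rangle^q$, $I_p=I_{p,0}$. The reflection in a vector $a$ is $s_a$. We use the standard coordinates, in which the roots of $A_n$ are $e_i-e_j$ and those of $D_n$ are $\pm e_i\pm e_j$.

\section{Preliminaries}\label{sec-prel}

\subsection*{Basic notation}
Put $S:=\Num(Y)\cong U\oplus E_8(-1)$. Let $\Pos\subset S\otimes\RR$ be the positive cone and $\OG^+(S)$ its stabilizer. The space $V:=S/2S$ carries the non-degenerate quadratic form $q(\bar x)=x^2/2 \bmod 2$, which is of plus type. A vector $v$ is \emph{singular} if $q(v)=0$. We use three classical facts.
\begin{itemize}
\item[(V1)] The reduction $\OG^+(S)\to\OG(V)$, $\gamma\mapsto\bar\gamma$, is surjective. By Coble's theorem, its kernel $G_0$ is generated by the involutions $1_U\oplus(-1)_{E_8(-1)}$ attached to the decompositions $S=U\oplus E_8(-1)$ (see \cite[Chapter~II]{CD}, \cite{Al18}).
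\item[(V2)] (Witt) An isometry between two subspaces of $V$ extends to $V$.
\item[(V3)] The reduction of an even lattice of odd determinant $d$ is of plus type if and only if $d\equiv\pm1 \bmod 8$. A plane of minus type has no non-zero singular vector.
\end{itemize}

\subsection*{The lattice $L$}
Following Allcock \cite{Al00}, we replace $N\cong U\oplus U(2)\oplus E_8(-2)$ by a unimodular lattice. Let $(\,,)$ be $-2$ times the intersection form on $N\otimes\QQ$, and call $(x,x)$ the \emph{norm} of $x$. With this form, $N^\vee$ becomes the even lattice $L_0\cong U(2)\oplus U\oplus E_8$, and $N=2L_0^\vee$. All vectors of $L_0^\vee$ have integral norm, and those of odd norm form one coset of $L_0$. Adjoining this coset to $L_0$ gives
\[
L\cong I_{10,2},\qquad \OG(L)=\OG(L_0)=\OG(N).
\]
The vectors of norm $1$ in $L$ are the halves of the $(-2)$-vectors of $N$.

The gluing of $N$ with $\pi^*S\cong S(2)$ in $H^2(X,\ZZ)$, where $\pi\colon X\to Y$ is the covering, identifies $N^\vee/N$ with $V$. We obtain a surjection
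\[
\xi\colon L_0\to V,\qquad \ker\xi=2L_0^\vee,\qquad q(\xi x)=(x,x)/2 \bmod 2 .
\]
Each $g\in\OG(L)$ induces an isometry $\bar g$ of $V$. It fixes a non-zero element of $2L_0^\vee/2L_0\cong\FF_2^2$, so the characteristic polynomial $p_N$ of $f_N$ satisfies
\begin{equation}\label{eq-pN}
(p_N \bmod 2)=F_1^2\cdot(p_f \bmod 2).
\end{equation}

Let $\omega\in L\otimes\CC$ be the period of $X$, so that $(\omega,\omega)=0$ and $(\omega,\bar\omega)<0$. Put $K:=L\cap\omega^\perp$ and $T:=K^\perp\subset L$. The lattice $K$ is positive definite and
\begin{equation}\label{eq-K}
K\text{ contains no vector of norm }1.
\end{equation}
Conversely, by Horikawa's theorem, every $\omega$ with these properties is the period of an Enriques surface (see \cite{Na}). The group of Hodge isometries
\[
\Gamma:=\{g\in\OG(L)\mid g\omega=\zeta(g)\,\omega\text{ for some }\zeta(g)\in\CC^\times\}
\]
is finite. The automorphism $f$ acts on $H^0(Y,K_Y^{\otimes 2})$ by $\zeta(f_N)^2$.

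\subsection*{Root data}
By a \emph{root datum} we mean an $ADE$ root system $R$ of rank at most $10$ with a homomorphism $\xi\colon\ZZ R\to V$ that satisfies $q(\xi x)=(x,x)/2 \bmod 2$ and is injective on $R/\pm1$. By (V2), it is determined up to $\OG(V)$ by $R$ and its \emph{kernel}, the kernel of $\ZZ R/2\ZZ R\to V$. The kernel consists of singular vectors in the radical of the bilinear form on $\ZZ R/2\ZZ R$. We call the datum \emph{free} if the kernel is zero. This is automatic if $\ZZ R$ has odd determinant. A root subsystem of a root datum is again a root datum.

The \emph{root invariant} of $Y$ is the set $R$ of vectors of norm $2$ in $K$, with the restriction of $\xi$. It is a root datum. Indeed, if $\xi a=\xi a'$ and $a\ne\pm a'$, then $(a,a')$ is even, hence zero, and $(a-a')/2\in L_0^\vee$ has norm $1$, contrary to \eqref{eq-K}.

\begin{lemma}\label{lem-types}
An irreducible root datum is either free of type $A_n$ or $D_n$ with $n\le9$, or free of type $E_6$, $E_7$, $E_8$, or isomorphic to one of two non-free data $A_7'$, $D_8'$.
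\end{lemma}
\begin{proof}
A sum of $k$ orthogonal roots is non-singular if $k$ is odd, and does not lie in the kernel if $k=2$. The radical is zero for $A_{2k}$, $E_6$, $E_8$. For $A_{2k-1}$ (resp.\ $E_7$) it is spanned by a sum of $k$ (resp.\ $3$) orthogonal roots. For $D_n$ its non-zero elements are $2e_1=(e_1+e_2)+(e_1-e_2)$ and, if $n$ is even, the two \emph{spinor classes} $\pm e_1+e_2+\dots+e_n$, which are sums of $n/2$ orthogonal roots. So a non-zero kernel is either the radical of $A_7$, or is spanned by one spinor class of $D_8$. A change of sign of $e_1$ exchanges the spinor classes. Finally, $D_{10}$ and $A_{10}$ cannot be free, since their reductions are degenerate and of minus type respectively.
\end{proof}

\begin{lemma}\label{lem-forbidden}
a) A root datum has no subsystem $A_6+A_3$ or $A_4+A_3+A_2$, and no subsystem $A_7+A_2$ with $A_7$ free.

b) No root of a root datum is orthogonal to a free subsystem $D_8$.
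\end{lemma}
\begin{proof}
a) The three systems contain $A_6+A_2$, $A_4+2A_2$ and $A_6+A_2$ respectively, of rank $8$ and determinant $\equiv5 \bmod 8$. By (V3), no non-zero singular vector of $V$ is orthogonal to the image of this subsystem. But the radical vector of $A_3$, resp.\ $A_7$, maps to such a vector.

b) The image of $D_8$ has dimension $8$, so its orthogonal complement is its two-dimensional radical. All vectors of this radical are singular.
\end{proof}

\subsection*{The Torelli theorem}
For a root datum $R$ put
\[
\Delta=\Delta(R):=\{r\in S\mid r^2=-2,\ \bar r\in\xi(R)\}.
\]
The hyperplanes $r^\perp$, $r\in\Delta$, are the \emph{mirrors}, and the connected components of their complement in $\Pos$ are the \emph{chambers} of $R$.

If $R$ is the root invariant of $Y$, then the ample cone of $Y$ is a chamber $\Ch$ (cf.\ \cite{Na}, \cite[\S3]{BG}). To see this, write a $(-2)$-vector of $\NS(X)$ as $\frac12\pi^*r+a$, where $r\in S$, $a\in K\cap L_0$, $\bar r=\xi a$ and $(a,a)-r^2=4$. Its orthogonal hyperplane meets $\pi^*\Pos$ only if $r=0$ or $r^2<0$. The case $r=0$ contradicts \eqref{eq-K}, and $r^2=-4$ would give $a=0$ and $r\in2S$, which is absurd. What remains is $r\in\Delta$, and each $r\in\Delta$ arises in this way.

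The Torelli theorem for K3 surfaces therefore identifies the lifts of automorphisms of $Y$ with the pairs
\begin{equation}\label{eq-torelli}
(\gamma,g)\in\OG^+(S)\times\Gamma\quad\text{such that}\quad\bar\gamma=\bar g\ \text{ and }\ \gamma\Ch=\Ch,
\end{equation}
where $\gamma=f^*$ and $g=f_N$.

\section{Hodge isometries}\label{sec-hodge}

In this section we describe the kernel and the image of the character $\zeta$ of $\Gamma$. For the kernel we transfer the problem to a definite unimodular lattice, as Kond\=o did for finite symplectic groups of K3 surfaces \cite{Ko98}.

\begin{proposition}\label{prop-kernel}
The kernel of $\zeta$ is the Weyl group $W(R)$ of the root invariant.
\end{proposition}
\begin{proof}
Clearly $W(R)$ fixes $\omega$. Let $g\omega=\omega$. Then $g$ is the identity on $T$, because $gx-x\in T\cap\omega^\perp=0$ for $x\in T$.

Put $L':=L\oplus\langle-1\rangle^2\cong I_{10,4}$. For each prime $p$ there is a quaternion of norm $-1$ with coefficients in $\ZZ_p$. Multiplication by it shows that $I_{0,4}\cong I_4$ over $\ZZ_p$, so $L'\otimes\ZZ_p\cong I_{14}\otimes\ZZ_p$. By the Hasse--Minkowski theorem we may embed $K$ in $I_{14}\otimes\QQ$. By Witt's theorem there are isometries $j_p\colon L'\otimes\QQ_p\to I_{14}\otimes\QQ_p$ which are the identity on $K$. Choose a finite set of primes $\Sigma\ni2$ such that $K\otimes\ZZ_p$ is a unimodular sublattice of $I_{14}\otimes\ZZ_p$ for $p\notin\Sigma$. Let $\Lambda\subset I_{14}\otimes\QQ$ be the lattice with completions $j_p(L'\otimes\ZZ_p)$ for $p\in\Sigma$ and $I_{14}\otimes\ZZ_p$ for $p\notin\Sigma$.

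Checking at each prime, we see that $\Lambda$ is unimodular, contains $K$ primitively, and is preserved by $g':=g|_K\oplus1_{T'}$, where $T'$ is the orthogonal complement of $K$ in $\Lambda$. Since $T'\otimes\ZZ_2$ contains $\langle-1\rangle^2$, the form on $T'$ has rank at least $2$ modulo $2$.

By Kneser's classification \cite[Chapter~16]{CS}, $\Lambda$ is one of
\[
I_{14},\qquad E_8\oplus I_6,\qquad D_{12}^+\oplus I_2,\qquad (E_7\oplus E_7)^+ .
\]
Let $W$ be the group generated by the reflections in its vectors of norm $1$ and $2$. In the first three cases $W=\OG(\Lambda)$. In the last case an isometry outside $W$ exchanges the two summands $E_7$. Its fixed vectors have the form $(x,\alpha x)$, with $x\in E_7^\vee$ and $\alpha$ a fixed isometry. The product of two of them is $2(x,x')$, whose parity depends only on the classes of $x,x'$ in $E_7^\vee/E_7\cong\ZZ/2$. So the form on the fixed lattice has rank at most $1$ modulo $2$, and this lattice cannot contain $T'$.

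Thus $g'\in W$. The pointwise stabilizer of $T'$ in the finite reflection group $W$ is generated by the reflections that it contains. These are reflections in vectors of $K$, of norm $2$ by \eqref{eq-K}. Hence $g\in W(R)$.
\end{proof}

We write $v_2$ for the $2$-adic valuation.

\begin{proposition}\label{prop-zeta}
Let $g\in\Gamma$ have characteristic polynomial $p$. Then $\zeta(g)^8=1$. If $p(-1)\ne0$, then $\zeta(g)^4=(-1)^{v_2(p(-1))}$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the component of $\{z\in L\otimes\CC\mid(z,z)=0,\ (z,\bar z)<0\}$ containing $\omega$, and $\OG^+(L)\supset\Gamma$ its stabilizer. Borcherds (\cite{Bo96}, \cite[Example~13.7]{Bo98}) constructed a holomorphic function $\Psi$ on $\Omega$ with the following properties. It is homogeneous of degree $-4$, it satisfies $\Psi\circ g=\chi(g)\Psi$ for a character $\chi$ of $\OG^+(L)$, and its divisor is the reduced union of the hyperplanes orthogonal to the vectors of norm $1$. By \eqref{eq-K} we have $\Psi(\omega)\neq0$. Hence $\zeta(g)^{-4}=\chi(g)$ for $g\in\Gamma$.

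The even lattice $L_0$ has real Witt index $2$, represents $2$, and has a unimodular sublattice of rank $10$. By a theorem of Kneser \cite[Theorem~1.1, Corollary~1.2]{GHS}, this implies that the subgroup of $\OG^+(L)$ acting trivially on $L_0^\vee/L_0$ is generated by reflections in vectors of norm $2$. The only non-trivial isometry of $L_0^\vee/L_0$ is induced by the reflection in a vector of norm $1$ of $U(2)^\vee$. So $\OG^+(L)$ is generated by the $s_x$ with $(x,x)\in\{1,2\}$. The order of vanishing of $\Psi$ along $x^\perp$ shows that $\chi(s_x)=-1$ for norm $1$ and $\chi(s_x)=1$ for norm $2$. Therefore
\[
\chi(g)=\det(g)\,(-1)^{v_2(\theta(g))},
\]
where $\theta$ is the spinor norm, normalized by $\theta(s_x)=(x,x)\in\QQ^\times/\QQ^{\times2}$. In particular $\chi^2=1$. If $p(-1)\ne0$, then $\det g=1$, and Zassenhaus' formula \cite{Za} gives $\theta(g)=\det\frac{1+g}2=2^{-12}p(-1)$.
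\end{proof}

\section{The group $H(R)$}\label{sec-H}

We now ask which elements of $W(R)$ come from automorphisms. It is convenient to treat an arbitrary root datum $R$, with a chosen chamber $\Ch$.

The reflections of $V$ in the images of the simple roots satisfy the Coxeter relations of $W(R)$. So there is a homomorphism $W(R)\to\OG(V)$, $g\mapsto\bar g$, which sends $s_a$ to the reflection in $\xi a$ and satisfies $\bar g\xi=\xi g$. For a root invariant it is the map defined before.

For $r\in\Delta$ let $[r]\in R/\pm1$ be the root with $\xi[r]=\bar r$. The set $\Delta$ is stable under its own reflections. Hence the group $W(\Delta)$ that they generate acts simply transitively on the chambers. It is a Coxeter group on the reflections in the walls of $\Ch$, with relations $(s_rs_{r'})^2=1$ if $r.r'=0$ and $(s_rs_{r'})^3=1$ if $r.r'=\pm1$. As $r.r'\equiv([r],[r']) \bmod 2$, the $s_{[r]}$ satisfy these relations too. We get a homomorphism
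\[
\rho\colon W(\Delta)\to W(R)\quad\text{with}\quad\overline{\rho(w)}=\bar w,
\]
and by conjugation $\rho(s_r)=s_{[r]}$ for all $r\in\Delta$. It is surjective, because by (V1) and (V2) every non-singular vector of $V$ is the class of a $(-2)$-vector. We define
\[
H(R):=\{g\in W(R)\mid \bar g=\bar\gamma\text{ for some }\gamma\in\OG^+(S)\text{ with }\gamma\Ch=\Ch\}.
\]
Replacing $\Ch$ by $w\Ch$ conjugates this group by $\rho(w)$. By (V1), it thus depends, up to conjugacy, only on $R$ and its kernel.

\begin{lemma}\label{lem-geom}
Let $R$ be the root invariant of $Y$ and $\Ch$ the ample cone. The group of all isometries $f_N$ contains $-1$, meets $W(R)$ in $H(R)$, and meets every coset of $W(R)$ in $\Gamma$.
\end{lemma}
\begin{proof}
The involution $\varepsilon$ induces $-1$, and the second claim is \eqref{eq-torelli}. Given $g\in\Gamma$, choose $\gamma\in\OG^+(S)$ with $\bar\gamma=\bar g$. It preserves $\Delta$, so $w\gamma\Ch=\Ch$ for some $w\in W(\Delta)$. The pair $(w\gamma,\rho(w)g)$ satisfies \eqref{eq-torelli}.
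\end{proof}

It is known that each element of $G_0$ differs from an automorphism by an element of $W(\Delta)$ (see \cite[\S3]{BG}). The next lemma keeps track of the difference. For $\gamma\in G_0$ let $w_\gamma\in W(\Delta)$ be the element with $w_\gamma\gamma\Ch=\Ch$, and put $\phi(\gamma):=\rho(w_\gamma)$.

\begin{lemma}\label{lem-phi}
a) The map $\phi$ is a homomorphism from $G_0$ onto $H(R)$.

b) Let $R'$ be a union of components of $R$, with the chamber containing $\Ch$. The projection $W(R)\to W(R')$ maps $H(R)$ onto $H(R')$.

c) Let $\iota$ be the involution attached to a decomposition $S=U\oplus E_8(-1)$. Then $\phi(\iota)$ is conjugate in $W(R)$ to a product of reflections $s_a$, with exactly one factor for each $a\in R/\pm1$ such that $\xi a$ is orthogonal to $U/2U$.
\end{lemma}
\begin{proof}
a) For $\gamma\in G_0$ we have $[\gamma r]=[r]$, hence $\rho(\gamma w\gamma^{-1})=\rho(w)$. Since $w_{\gamma\gamma'}=w_\gamma\cdot\gamma w_{\gamma'}\gamma^{-1}$, the map $\phi$ is a homomorphism. The isometry $w_\gamma\gamma$ shows that $\phi(\gamma)\in H(R)$. Conversely, let $g=\rho(w)$, $\bar\gamma=\bar g$ and $\gamma\Ch=\Ch$. Then $w^{-1}\gamma\in G_0$ and $\phi(w^{-1}\gamma)=g$.

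b) If a generic path from $\gamma\Ch$ to $\Ch$ crosses the mirrors of $r_1,\dots,r_k$ in this order, then $w_\gamma=s_{r_k}\cdots s_{r_1}$, so
\begin{equation}\label{eq-cross}
\phi(\gamma)=s_{[r_k]}\cdots s_{[r_1]} .
\end{equation}
The projection deletes the factors with $r_i\notin\Delta(R')$, and leaves the same formula for $R'$. Now use a).

c) Replacing $\Ch$ by $w\Ch$ replaces $w_\gamma$ by $w\,w_\gamma(\gamma w\gamma^{-1})^{-1}$, so it conjugates $\phi$ by $\rho(w)$. We may therefore assume that the closure of $\Ch$ contains a very general point $y$ of $\Pos\cap(U\otimes\RR)$. The mirrors separating $\Ch$ from $\iota\Ch$ are then the mirrors through $y$, which are those of $\Delta\cap E_8(-1)$. The $120$ pairs of roots of $E_8$ correspond bijectively to the non-singular vectors of $E_8/2E_8$. Apply \eqref{eq-cross} to a generic segment.
\end{proof}

Next let $R$ be a subsystem of a root datum $R_0$, and let $\Ch_0\subset\Ch$ be a chamber of $R_0$. Let $\Pi\subset R_0/\pm1$ be the set of roots $[r]$, where $r$ defines a wall of $\Ch_0$. The reflections in $\Pi$ generate $W(R_0)$, and $H(R_0)$ preserves $\Pi$. For $w\in W(R_0)$ and $a\in\Pi$, we call the passage from $w$ to $ws_a$ a \emph{legal move} if $wa\notin R$.

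\begin{lemma}\label{lem-puzzle}
An element $g\in W(R)$ lies in $H(R)$ if and only if $g=wh$, where $h\in H(R_0)$ and $w$ is obtained from $1$ by legal moves. In particular, $H(R_0)\cap W(R)\subset H(R)$.
\end{lemma}
\begin{proof}
Let $\rho_0$ be the homomorphism $\rho$ of $R_0$. The chambers of $R_0$ adjacent to $u\Ch_0$, where $u\in W(\Delta(R_0))$, are the $us_r\Ch_0$, where $r$ defines a wall of $\Ch_0$. The mirror between the two is that of $ur$, and it is a mirror of $R$ if and only if $\rho_0(u)[r]\in R$. Any two chambers of $R_0$ in the convex cone $\Ch$ are joined by a gallery inside $\Ch$. So the elements obtained from $1$ by legal moves are exactly the $\rho_0(u)$ with $u\Ch_0\subset\Ch$.

An isometry $\gamma\in\OG^+(S)$ with $\bar\gamma=\bar g$ preserves both $\Delta(R)$ and $\Delta(R_0)$. It preserves $\Ch$ if and only if $\gamma\Ch_0\subset\Ch$, that is, if and only if $\gamma=u\gamma_0$ with $u\Ch_0\subset\Ch$ and $\gamma_0\Ch_0=\Ch_0$. For given $u$, such a $\gamma_0$ exists if and only if $\rho_0(u)^{-1}g\in H(R_0)$.
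\end{proof}

\section{The irreducible root data}\label{sec-irr}

This section is devoted to the following proposition.

\begin{proposition}\label{prop-irr}
a) If $R$ is a subsystem of the datum $A_8$, then $H(R)=W(R)$. In particular $H(A_n)=\Sym_{n+1}$ for the free data $A_n$ with $n\le8$.

b) For the other irreducible root data, the order of every element of $H(R)$ appears in the table below, and each odd number listed is attained.
\[
\begin{array}{l|l}
R&\text{orders}\\\hline
D_4,\ E_8&1,2,4\\
D_8,\ D_8'&1,2,4,8\\
A_7',\ D_6,\ D_9,\ E_7&1,2,3,4,6\\
D_5&1,2,4,5\\
D_7&1,2,4,7\\
A_9,\ E_6&1,2,3,4,5,6
\end{array}
\]
\end{proposition}

For $A_6$, $A_8$ and $E_6$ this agrees with the groups $\Sym_7$, $\Sym_9$ and $\Sym_5$ found by computer in \cite{BRS}.

We use six of the seven types of Enriques surfaces with finite automorphism group, due to Nikulin \cite{Ni84} and Kond\=o \cite{Ko86}. Their root invariants and automorphism groups are as follows.
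\[
\begin{array}{c|l|l}
\text{type}&R_0&\Aut\\\hline
\mathrm{I}&E_8+A_1&\text{dihedral of order }8\\
\mathrm{II}&D_9&\Sym_4\\
\mathrm{III}&D_8'+2A_1&\text{a $2$-group}\\
\mathrm{V}&E_7+A_2+A_1&\Sym_4\times\ZZ/2\\
\mathrm{VI}&E_6+A_4&\Sym_5\\
\mathrm{VII}&A_9+A_1&\Sym_5
\end{array}
\]
(The large component of type III is not free, by Lemma~\ref{lem-forbidden}.b.) We also need three of the dual graphs of all smooth rational curves (\cite{Ko86}, see also \cite[Table~1]{Ma}). Given a cycle of curves $C_1,\dots,C_n$, call a further curve a \emph{twin} of $C_i$ if it meets $C_{i-1}$ and $C_{i+1}$ once each and no other curve of the cycle.
\begin{itemize}
\item Type II has a cycle of nine curves, and twins of $C_3$, $C_6$, $C_9$.
\item Type III has a cycle of eight curves, twins of $C_1$, $C_3$, $C_5$, $C_7$, and eight further curves.
\item Type VII has fifteen curves forming the line graph of the Petersen graph, and five further curves.
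\end{itemize}
In types III and VII, the further curves have even intersection with all twenty curves. We take for $\Ch_0$ the ample cone, so that $\Pi$ consists of the roots $[C]$ of the smooth rational curves.

\begin{lemma}\label{lem-walls}
a) In type VII, $\Pi\cap A_9$ consists of the roots $e_i-e_j$, where $\{i,j\}$ runs through the edges of a Petersen graph on $\{1,\dots,10\}$.

b) Let $n=9$ in type II and $n=8$ in type III. In suitable coordinates, $\Pi\cap D_n$ consists of the roots $e_i-e_{i+1}$ for all $i\in\ZZ/n$, and the roots $e_i+e_{i+1}$ for those $i$ for which $C_i$ has a twin.
\end{lemma}
\begin{proof}
We have $C.C'\equiv([C],[C']) \bmod 2$. The root of a further curve is thus orthogonal to every other element of $\Pi$, and forms a component $A_1$. The roots of the remaining curves lie in one component, necessarily the large one. Represent a root $\pm e_i\pm e_j$ by the edge $\{i,j\}$. Two roots have odd product if and only if their edges share exactly one vertex.

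The fifteen curves in a), and the curves of the cycle in b), have pairwise distinct sets of neighbours, so they give distinct edges. By Whitney's theorem, a connected graph with at least four edges is determined by its line graph. This gives a Petersen graph in a), and an $n$-gon in b).

A diagonal of the $n$-gon shares a vertex with four sides, so a twin $C_i'$ gives the same side as $C_i$. Its root is different from $[C_i]$, since otherwise $(C_i-C_i')/2\in S$ would have square $-1$. Finally, we change the signs of the $e_i$ successively, so that $n-1$ consecutive sides carry $e_i-e_{i+1}$ and the remaining side is one that carries both roots.
\end{proof}

In the three puzzles below, an element $w$ of $W(A_9)$ or $W(D_n)$ is pictured as an arrangement of tokens: the token $j$ lies on the vertex $i$ if $we_i=\pm e_j$. A move exchanges the tokens at the ends of an edge. Moves in a component $A_1$ do not affect the arrangement, and we ignore them.

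\medskip
\noindent{\bf Proof of Proposition~\ref{prop-irr}.}
We go through the list of Lemma~\ref{lem-types}.

\subsection*{The subsystems of $A_8$}
In type VII, let $R=A_8\subset A_9$ be supported on $1,\dots,9$. A move along an edge is legal if and only if it involves the token $10$. This is the sliding puzzle with one blank. Wilson \cite{Wi} proved that in such a puzzle every arrangement can be reached, provided that the graph is $2$-connected, not bipartite, not a polygon, and not one exceptional graph on seven vertices. The Petersen graph satisfies these conditions. By Lemma~\ref{lem-puzzle} we get $H(A_8)=\Sym_9$, and then a).

\subsection*{The data $A_9$, $D_8'$, $D_9$, $E_6$, $E_7$, $E_8$}
Each of these is the large component of one of the $R_0$. By Lemmas~\ref{lem-geom} and~\ref{lem-phi}.b, $H(R)$ is a quotient of a subgroup of the corresponding finite automorphism group. As $W(D_8)$ has no element of order $16$, the orders are among those listed.

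Let $f$ be an automorphism of order $3$ (resp.\ $5$) of an Enriques surface. Its lift of odd order is symplectic by Proposition~\ref{prop-zeta}. By \cite{Ni79}, the lift has characteristic polynomial $\Phi_3^6\Phi_1^{10}$ (resp.\ $\Phi_5^4\Phi_1^6$) on $H^2(X,\ZZ)$. From \eqref{eq-pN} we obtain
\begin{equation}\label{eq-finite}
p_N=\Phi_3^3\Phi_1^6\qquad(\text{resp. }p_N=\Phi_5^2\Phi_1^4).
\end{equation}
The small components of $R_0$ have total rank at most $4$, so $f_N\in H(R_0)$ is non-trivial on the large one. This yields the odd orders.

\subsection*{The free data $D_n$ with $4\le n\le8$}
In type II, let $R=D_n\subset D_9$ be supported on $1,\dots,n$. It spans a primitive sublattice, so it is free. A move is legal if and only if it involves a token greater than $n$. Hence legal moves preserve the cyclic order of the tokens $1,\dots,n$ on the $9$-gon. An element of $H(R_0)$ preserves $\Pi$, so it permutes the vertices by a symmetry of the $9$-gon. By Lemma~\ref{lem-puzzle}, the permutation underlying any $g\in H(D_n)$ lies in the dihedral group of order $2n$.

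If this permutation has order $d$, then $g$ has order $d$ or $2d$. If it is an $n$-cycle, then $g$ has order $n$, since $g$ changes an even number of signs. So the orders are among those listed.

Now use only the roots $e_i-e_{i+1}$. Push the token $n$ forwards past $n+1,\dots,9$. Then push the token $n+1$ backwards around the polygon until it is on the vertex $n+1$ again. These moves are legal, and the result is an $n$-cycle on $1,\dots,n$ without sign changes. Thus $H(D_n)$ has an element of order $n$.

\subsection*{The datum $A_7'$}
In type III, let $R\subset D_8'$ be the subsystem of type $A_7$ orthogonal to $\sigma_0=(1,\dots,1)$. For $w\in W(D_8)$ put $\sigma=w^{-1}\sigma_0$. This is a vector of signs with product $1$. The move $a\in\Pi\cap D_8'$ is legal if and only if $(a,\sigma)\neq0$, and then it changes the signs of $\sigma$ at both ends of its side.

Call a side of the octagon \emph{marked} if it carries a root of $\Pi$ orthogonal to $\sigma$. The four double sides, which carry two roots, are always marked, and each admits exactly one legal move. A single side $\{i,i+1\}$ is marked if and only if $\sigma_i=\sigma_{i+1}$, and admits a legal move if and only if it is unmarked. The single sides partition the vertices, so the number of unmarked sides is even. Hence the vertices can be coloured with two colours, uniquely up to exchanging the colours, so that the marked sides are those whose ends differ in colour. This splits the tokens into two sets of four.

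The splitting of the tokens is unchanged by legal moves. Indeed, a move on a single side changes no mark and exchanges two tokens of the same colour. A move on a double side switches the marks of the two adjacent sides, so it exchanges the colours of its ends together with the tokens. The splitting is also unchanged when $w$ is multiplied on the right by an element of $H(R_0)$, since it depends only on $w\Pi$. For $w=g\in W(R)=\Sym_8$ we have $\sigma=\sigma_0$, and the splitting is the image under $g$ of the splitting into odd and even numbers. Lemma~\ref{lem-puzzle} gives $H(R)\subset\Sym_4\wr\Sym_2$. By a), $R$ is not free, so $R=A_7'$.

Suppose that all sides are marked, as they are for $w=1$. The successive moves on $\{1,2\}$, $\{2,3\}$, $\{1,2\}$ are legal. Together they exchange the tokens on the vertices $1,3$, change the signs $\sigma_2,\sigma_3$, and leave all sides marked. The moves on $\{3,4\}$, $\{4,5\}$, $\{3,4\}$ do the same for the vertices $3,5$ and the signs $\sigma_4,\sigma_5$. Performing these six moves twice restores $\sigma_0$ and produces a $3$-cycle in $H(A_7')$.

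It remains to exclude the orders $8$ and $12$. Elements of $\Sym_8$ of these orders are odd, so it suffices to prove $H(A_7')\subset\Alt_8$. The image $V_6$ of $\ZZ R$ is the reduction of $A_6$, a six-dimensional space of plus type, and $\xi(R)$ consists of all its $28$ non-singular vectors. For any plane in $V$, the subspace of $V_6$ orthogonal to it has dimension at least $4$. By the Chevalley--Warning theorem it contains an even number of solutions of $q=1$. So all the elements $\phi(\iota)$ in Lemma~\ref{lem-phi}.c are even, and they generate $H(A_7')$ by (V1). \hfill$\Box$

\section{Ruling out the product $F_5F_3^3$}\label{sec-ruling}

Here we show that only the thirteen polynomials of Theorem~\ref{main} can occur. Let $R$ be the root invariant of $Y$. Given a lift of $f\in\Aut(Y)$, write $f_N=g_2h$, where $g_2$ and $h$ are powers of $f_N$, the order of $g_2$ is a power of $2$, and the order of $h$ is odd. We call $h$ the \emph{odd part} of $f_N$. By Propositions~\ref{prop-kernel}, \ref{prop-zeta} and Lemma~\ref{lem-geom}, we have $h\in H(R)$.

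On a component of type $A$ or $D$, the element $h$ is a product of disjoint positive cycles of odd length. On a component of type $E$ it has order $1$, $3$ or $5$, and it is trivial on $E_8$, by Proposition~\ref{prop-irr}. The elements of order $3$ and $5$ in $W(E_6)$ and $W(E_7)$ are the Coxeter elements of subsystems $A_2$, $2A_2$, $3A_2$ and $A_4$ \cite{Ca}. Hence $h$ is a Coxeter element of a subsystem
\[
B=A_{m_1-1}+\dots+A_{m_k-1}\subset R,\qquad m_i\in\{3,5,7,9\},\quad k\ge0 .
\]
Modulo $2$, the element $g_2$ is unipotent and commutes with $h$. So \eqref{eq-pN} gives
\begin{equation}\label{eq-B}
p_f\equiv(x-1)^{10-\operatorname{rank}B}\prod_{i=1}^k\frac{x^{m_i}-1}{x-1}\pmod 2 .
\end{equation}

\begin{proposition}\label{prop-B}
Either $B$ has rank at most $8$, or $B=A_6+2A_2$.
\end{proposition}
\begin{proof}
The systems of rank $10$ are
\[
5A_2,\quad 2A_4+A_2,\quad A_6+A_4,\quad A_8+A_2,\quad A_4+3A_2,\quad A_6+2A_2 .
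\]
Their determinants are odd, so $\xi$ identifies $\ZZ B/2\ZZ B$ with $V$. The first four have determinant $\equiv3 \bmod 8$, which contradicts (V3).

Suppose that $B=A_4+3A_2$. Then $K$ has rank $10$, and $K^\vee/K\cong T^\vee/T$ is generated by two elements. The discriminant group of $\ZZ B$ is $\ZZ/5\times(\ZZ/3)^3$. Hence $K$ is a proper overlattice of $\ZZ B$, necessarily of index $3$. A class of order $3$ with non-zero components in exactly $j$ of the summands $A_2$ has norm $2j/3$ modulo $\ZZ$. So $j=3$, and $K\cong E_6\oplus A_4$. Thus $R$ is the free datum $E_6+A_4$ of type VI, and $H(R)$ is isomorphic to a subgroup of $\Sym_5$. But $h$ has order $15$.
\end{proof}

\section{The product $F_7F_3^2$}\label{sec-exist}

We now construct the surfaces that realize the polynomials, and prove Theorem~\ref{main}.

\begin{proposition}\label{prop-examples}
a) There is an Enriques surface with root invariant $A_8$. On it, every element of $W(A_8)=\Sym_9$ is of the form $f_N$.

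b) There is an Enriques surface with root invariant $A_6+2A_2$. On it, every element of odd order of $W(A_6+2A_2)=\Sym_7\times\Sym_3\times\Sym_3$ is of the form $f_N$.
\end{proposition}
\begin{proof}
a) The embedding $A_8\subset I_9\subset I_{10,2}$ is primitive, so a very general period orthogonal to it has $K=A_8$. Apply Proposition~\ref{prop-irr}.a and Lemma~\ref{lem-geom}.

b) Consider $A_6\oplus A_2\oplus A_2\oplus\ZZ t_1\oplus\ZZ t_2$, where $t_1$ and $t_2$ have norms $-3$ and $-21$. Let $x_0$, $x_1$, $x_2$ be minimal vectors of the duals of the three root lattices, of norms $6/7$, $2/3$, $2/3$. Adjoin
\[
x_0+\tfrac37t_2,\qquad x_1+x_2+\tfrac13t_1,\qquad x_1-x_2+\tfrac13t_2 .
\]
These vectors have norms $-3$, $1$, $-1$ and integral mutual products. They generate an overlattice of index $63$, which is odd and unimodular of signature $(10,2)$, hence isomorphic to $L$. The glue group injects into the discriminant group of $\ZZ t_1\oplus\ZZ t_2$, so the root lattice stays primitive. The period $\omega=\sqrt{-7}\,t_1+t_2$ therefore has $K=A_6\oplus A_2\oplus A_2$.

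Both $A_6$ and $2A_2$ are free, hence isomorphic to subsystems of $A_8$. By Lemma~\ref{lem-phi}.b and Proposition~\ref{prop-irr}.a, $H(R)$ projects onto $\Sym_7$ and onto $\Sym_3\times\Sym_3$. The first projection shows that the second derived group of $H(R)$ is $\Alt_7\times1\times1$. The second then shows that $H(R)$ has index at most $2$ in $W(R)$. So it contains all elements of odd order.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
a) By Proposition~\ref{prop-B}, the system $B$ is one of
\begin{equation}\label{eq-list}
kA_2\ (k\le4),\quad A_4+kA_2\ (k\le2),\quad A_6+kA_2\ (k\le2),\quad 2A_4,\quad A_8 .
\end{equation}
By \eqref{eq-B}, these give the thirteen polynomials. The first eleven systems are contained in $A_6+2A_2$, so they and $A_8$ are realized by Proposition~\ref{prop-examples}. By \eqref{eq-finite}, an automorphism of order $5$ of the surface of type VII realizes $F_5^2F_1^2$.

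b) The polynomials $F_k$ with $k$ odd are pairwise coprime. So, by \eqref{eq-pN}, $F_m$ divides $(p_f\bmod 2)$ if and only if the odd part $h\in H(R)$ has an eigenvalue of order $m$. As $m$ is a prime power, Lemma~\ref{lem-phi}.b shows that this happens for some $f$ if and only if $H(R_1)$ has an element of order $m$ for some component $R_1$ of $R$. These components are given by Proposition~\ref{prop-irr}. \hfill$\Box$

\section{The order of $f_N$}\label{sec-order}

In this last section we prove Theorems~\ref{thm-orders} and~\ref{thm-index}. We keep the notation $R$, $h$, $B$ of Section~\ref{sec-ruling}.

\begin{proposition}\label{prop-ss}
If $f$ is semi-symplectic, then the order of $f_N$ divides one of $8$, $12$, $18$, $20$, $30$, $42$.
\end{proposition}
\begin{proof}
These numbers are even, so we may change the lift and assume that $g=f_N$ lies in $H(R)$. Write its order as $2^am$ with $m$ odd. By \eqref{eq-list} we have $m\in\{1,3,5,7,9,15,21\}$, and by Proposition~\ref{prop-irr} we have $a\le3$. This settles the case $a\le1$. Otherwise, let $R_1$ be a component on which the order of $g$ is divisible by $2^a$.

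Let $a=3$. By Proposition~\ref{prop-irr}, $R_1$ is one of $A_7$, $A_8$, $D_8$, $D_8'$, and $g$ has order exactly $8$ on it. So $B$ is orthogonal to $R_1$. Each of the four data contains a free $A_7$. For $D_8'$ this holds because either spinor class is the radical vector of some subsystem of type $A_7$. By Lemma~\ref{lem-forbidden}.a, $B$ is empty and $m=1$.

Let $a=2$. We claim that $R_1$ contains a subsystem $A_3$ orthogonal to $B$. If $R_1$ is of type $A$, then $g$ has a $4$-cycle, and we take the roots on its support. Otherwise $g$ has order exactly $4$ on $R_1$ by Proposition~\ref{prop-irr}, so all of $R_1$ is orthogonal to $B$. By Lemma~\ref{lem-forbidden}.a, $B$ contains neither $A_6$ nor $A_4+A_2$. Hence $m\in\{1,3,5\}$.
\end{proof}

\begin{proposition}\label{prop-nss}
If $f$ is not semi-symplectic, then the order of $f_N$ is $20$ or a divisor of $24$.
\end{proposition}
\begin{proof}
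Put $g=f_N$. By Proposition~\ref{prop-zeta}, $\zeta(g)$ has order $2d$ with $d\in\{2,4\}$, and $\Phi_{2d}$ divides $p_N$. The isometry $u:=-g^d$ fixes $\omega$ and comes from an automorphism, so $u\in H(R)$. By Proposition~\ref{prop-irr}, every eigenvalue of $u$ has order at most $9$.

Suppose that $g$ has an eigenvalue $\lambda$ whose order $n$ has odd part $k>3$. The order of $-\lambda^d$ is a multiple of $k$ and at most $9$, so it equals $k$, and $k\in\{5,7,9\}$. Then $\lambda^d$ has order $2k$, and $n=2dk$. Since $\Phi_n\Phi_{2d}$ has degree at most $12$, we get $n=20$, $d=2$ and $p_N=\Phi_{20}\Phi_4Q$ with $\deg Q=2$. As $\Phi_{20}$ reduces to $F_5^2$, Theorem~\ref{main}.a excludes $Q=\Phi_3$ and $Q=\Phi_6$. So $g$ has order $20$.

If there is no such eigenvalue, then the order of $g$ divides $24$, unless $\Phi_{16}$ divides $p_N$. Assume that $\Phi_{16}$ divides $p_N$. If $d=4$, then $p_N=\Phi_{16}\Phi_8$ and $p_N(-1)=4$. Proposition~\ref{prop-zeta} gives $\zeta(g)^4=1$, a contradiction.

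Let $d=2$. The subspace $\ker\Phi_{16}(g)=\ker\Phi_8(u)$ of $L\otimes\QQ$ has dimension $8$. A component of $R$ on which $u$ has an eigenvalue of order $8$ has rank $7$ or $8$, by Proposition~\ref{prop-irr}. So there is exactly one such component $R_1$, and it spans this subspace. It is not $A_8$, because a permutation of nine letters has at most one $8$-cycle. Thus $R_1$ is $D_8$ or $D_8'$, and $g$ acts on it as a signed permutation with characteristic polynomial $x^8+1$. Such a signed permutation changes an odd number of signs, so it exchanges the two spinor classes. The kernel of $R_1$ is $g$-invariant, hence zero. Lemma~\ref{lem-forbidden}.b now gives $R=R_1$. Therefore $u=1$ on the orthogonal complement of $R_1$, and $p_N=\Phi_{16}\Phi_4^2$. Then $p_N(-1)=8$, and Proposition~\ref{prop-zeta} gives $\zeta(g)^4=-1$, again a contradiction.
\end{proof}

\begin{proposition}\label{prop-24}
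There is an Enriques surface with root invariant $4A_2$ and an automorphism $f$ such that $f_N$ has order $24$ and $\zeta(f_N)$ has order $8$.
\end{proposition}
\begin{proof}
Let $\eta=e^{2\pi i/8}$. On $\ZZ[\eta]^3$ consider the form $(x,y)=\frac14\Tr_{\QQ(\eta)/\QQ}(x^tG\bar y)$, where
\[
G=\begin{pmatrix}2&-1&0\\-1&2&1+\eta\\0&1+\bar\eta&1+\sqrt2\end{pmatrix},\qquad\det G=\sqrt2-1 .
\]
The basis $1,\eta,\eta^2,\eta^3$ is orthonormal for $\frac14\Tr(x\bar y)$, and $\det G$ is a unit. So the lattice is unimodular. It is odd, because the third basis vector has norm $1$. At the two complex places, $G$ has signatures $(3,0)$ and $(2,1)$. Hence the lattice is isomorphic to $L$.

The first two basis vectors span the primitive sublattice $A_2\otimes\ZZ[\eta]\cong A_2^{\oplus 4}$. Its orthogonal complement $T$ has signature $(2,2)$, and $T\otimes\RR$ is the sum of a positive and a negative $\eta$-invariant plane. Let $\omega$ be an eigenvector of $\eta$ in the complexification of the negative plane. As $\Phi_8$ is irreducible, $T\cap\omega^\perp=0$. So $K=A_2^{\oplus4}$, and $\omega$ is the period of an Enriques surface with $R=4A_2$. Let $c\in W(R)$ be the $\ZZ[\eta]$-linear extension of a rotation of order $3$ of $A_2$. Then $g=\eta c\in\Gamma$ has order $24$, and $\zeta(g)$ has order $8$. By Lemma~\ref{lem-geom}, it suffices to prove $H(R)=W(R)$.

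Write $V=P_0\perp P_1\perp\dots\perp P_4$, where $P_1,\dots,P_4$ are the images of the summands $A_2$. Choose a basis $u_i,v_i$ of $P_i$ for $i\ge1$, and a non-singular $z\in P_0$. The vectors
\[
u_1+u_2+u_3+u_4\qquad\text{and}\qquad v_2+v_3+v_4+z
\]
are singular and have product $1$. By (V1) and (V2), they span $U/2U$ for a decomposition $S=U\oplus E_8(-1)$. The only element of $\xi(R)$ orthogonal to both is $u_1$. By Lemma~\ref{lem-phi}.c, $H(R)$ contains a reflection of the first factor $\Sym_3$. Since $H(R)$ projects onto this factor, it meets it in a normal subgroup, and so contains it. The same holds for the other factors.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-orders}.}
By Propositions~\ref{prop-ss} and~\ref{prop-nss}, the order of $f_N$ divides one of $18$, $20$, $24$, $30$, $42$, and it is not $24$ if $f$ is semi-symplectic. Proposition~\ref{prop-examples} gives semi-symplectic examples of orders $8$, $9$, $12$, $15$, $20$ in $\Sym_9$, and of order $21$ in $\Sym_7\times\Sym_3\times\Sym_3$. Changing the lift turns $9$, $15$, $21$ into $18$, $30$, $42$. Powers of these examples give all listed orders except $24$, which is given by Proposition~\ref{prop-24}. \hfill$\Box$

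\medskip
\noindent{\bf Proof of Theorem~\ref{thm-index}.}
By Lemma~\ref{lem-geom} we have $I(Y)=|\zeta(\Gamma)|/2$, which divides $4$ by Proposition~\ref{prop-zeta}. A very general period has $\Gamma=\{\pm1\}$ and $I(Y)=1$. The surface of Proposition~\ref{prop-24} has $I(Y)=4$.

Finally, $I_{10,2}=I_2^{\oplus5}\oplus I_{0,2}$ has an isometry $j$ with $j^2=-1$. Its $\sqrt{-1}$-eigenspace has dimension $6$, is orthogonal to no non-zero vector of $L$, and contains a non-empty open set of vectors $\omega$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)<0$. An eigenspace of an isometry of $L$ for a primitive eighth root of unity has dimension at most $3$, and there are only countably many of these. So a very general such $\omega$ has $K=0$ and $|\zeta(\Gamma)|=4$, that is, $I(Y)=2$. \hfill$\Box$

\end{document}
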